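\documentclass[10pt,a4paper,leqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Hdot}{\mathring{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\jap}[1]{\langle #1\rangle}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

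\title{A short proof of large-time well-posedness\\ for a rectified deep water model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Duch\^ene and Melinand proved that the quadratic truncation of the water waves equations, once ``rectified'' by a Fourier multiplier which smooths at scale $\delta$, is well-posed on the time scale $1/\epsilon$ provided that $\delta\gtrsim\epsilon$, where $\epsilon$ is the steepness. We give a short and elementary proof of this theorem. We reduce the equations to a skew-symmetric system in $L^2$ perturbed by two bounded operators, and we correct the Sobolev norm by two explicit cubic terms. Neither Alinhac's good unknown nor a Rayleigh--Taylor condition is needed, and the nonlinear estimates all come from Young's convolution inequality. The argument applies in every dimension, to non-integer regularities, and without an upper bound on the size of the data.
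\end{abstract}

\section{Introduction}

\subsection{Motivation}

Surface gravity waves are often computed from the Zakharov/Craig--Sulem formulation~\cite{Zakharov,CraigSulem}, with the Dirichlet-to-Neumann operator replaced by a few terms of its expansion in powers of the surface deformation~\cite{DommermuthYue,West,CraigSulem}. Such computations can exhibit a fast growth of the highest Fourier modes. Ambrose, Bona and Nicholls~\cite{ABN} gave evidence that the truncated equations themselves are at fault.

For the quadratic truncation, Duch\^ene and Melinand~\cite{DM} proposed a remedy, which they called rectification. A smoothing operator is inserted in the cubic part of the Hamiltonian. It is then not hard to solve the equations for a short time. Their main theorem~\cite[Theorem~3.2]{DM} states that the solutions live on the natural time scale of the water waves problem, even when the smoothing is so weak that it does not spoil the accuracy of the model. To our knowledge, theirs is the only proof in the literature. The purpose of this note is to give a simpler one.

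\subsection{The rectified equations}

The unknowns are the surface deformation $\zeta(t,x)$ and the velocity potential at the surface $\psi(t,x)$, with $x\in\RR^d$. The model of~\cite{DM} is
\begin{equation}\label{RWW2}\tag{RWW2}
\left\{\begin{array}{l}
\partial_t\zeta-G\psi+\epsilon\, G\big((\sJ\zeta)G\psi\big)+\epsilon\,\nabla\cdot\big((\sJ\zeta)\nabla\psi\big)=0,\\[1ex]
\partial_t\psi+\zeta+\frac\epsilon2\,\sJ\big(|\nabla\psi|^2-(G\psi)^2\big)=0,
\end{array}\right.
\end{equation}
where
\[ G=|D|\tanh(\sqrt\mu\,|D|),\qquad \sJ=J(\delta D). \]
The parameter $\epsilon>0$ is the steepness, $\sqrt\mu\geq1$ is the dimensionless depth, and $\delta>0$ is the strength of the rectifier $\sJ$. A typical profile is $J(\xi)=\min(1,|\xi|^{-1})$. The operators $G$ and $\sJ$ are written $G_0^\mu$ and $\sJ^\delta$ in~\cite{DM}.

\subsection{Description of the result and of its proof}

Let $M_0$ be the size of the initial data in a fixed Sobolev norm, and $m=\epsilon M_0$. Theorem~\ref{T.main} states that if $\delta\geq m$, then the solution exists and is controlled on a time interval of length $T_0/m$, with $T_0$ independent of $\epsilon$, $\mu$ and $\delta$. The proof has two steps.

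Scale $\epsilon$ out of the equations, let $\Omega=G^{1/2}$, and let $(Z,Y)=\jap D^s(\zeta,\Omega\psi)$. The first step shows that, up to terms of relative size $\cO(m)$ in $L^2$,
\[
\left\{\begin{array}{l}
\partial_tZ=\Omega Y-(\sT+\sS)Z,\\[.5ex]
\partial_tY=-\Omega Z-(\sT-\sS)Y,
\end{array}\right.
\qquad\text{where}\quad \sT=\nabla\psi\cdot\nabla\sJ,\quad \sS=(G\psi)\,G\sJ .
\]
The operators $\sT$ and $\sS$ have norm $\cO(m/\delta)$. This gives local existence, and it proves the theorem unless $m$ is small.

The second step deals with small $m$. The transport term $\sT$ is almost skew-symmetric, so the only obstacle in the $L^2$ estimate is $(\sS Y,Y)-(\sS Z,Z)$. This quantity oscillates in time. It is removed by using the energy
\begin{equation}\label{eq.energy}
\cE=|Z|_{L^2}^2+|Y|_{L^2}^2-2\big((G\psi)\,\Omega\sJ Z,Y\big)-\big((G\zeta)\,\sJ Z,Z\big).
\end{equation}
The first correction cancels the obstacle, and the second one cancels the time derivative of the coefficient $G\psi$ in the first. The largest quartic terms created in the process combine into a commutator of two bounded operators, which is small enough.

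\subsection{Discussion}

\paragraph{The original proof}
The argument of~\cite{DM} follows the theory of the full water waves system; see~\cite[Chapter~4]{Lannes}, and~\cite{FM} for recent work in that setting. The differentiated equations are rewritten in terms of the good unknown $\partial^\alpha\psi-\epsilon(G\psi)\sJ\partial^\alpha\zeta$, and are symmetrized by a nonlocal Rayleigh--Taylor operator. One then has to estimate the commutators of that operator with the time derivative and with the transport term, to propagate its positivity, and to compare the energy with Sobolev norms. All of this rests on a series of product and commutator estimates in fractional Sobolev spaces.

If one expands the square of the good unknown in the energy of~\cite{DM}, its quartic part cancels the quartic part coming from the Rayleigh--Taylor operator, at leading order. What remains is essentially~\eqref{eq.energy}, with $G\sJ\zeta$ in place of $G\zeta$. The functional is therefore in substance that of Duch\^ene and Melinand, and so is the observation that the relevant rate is $m+m^2/\delta$. Our contribution is to work with the cubic form directly, in unknowns for which the whole calculation takes place in the algebra of bounded operators on $L^2$.

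\paragraph{Other ideas that we use}
The unknowns $(\zeta,\Omega\psi)$ are the real and imaginary parts of Zakharov's complex variable~\cite{Zakharov}, up to a Fourier multiplier. Correcting an energy by cubic terms, instead of changing unknowns as in Shatah's normal form method~\cite{Shatah}, is the modified energy method of Hunter, Ifrim, Tataru and Wong~\cite{HITW}.

We also need a cancellation in $G(fG\psi)+\nabla\cdot(f\nabla\psi)$. It was used by Saut and Xu~\cite{SautXu} in infinite depth. In~\cite[Lemmas~4.7 and~4.9]{DM} it is proved separately for $d=1$ and $d=2$, and then transferred to finite depth. Here it follows from the single identity~\eqref{eq.null-identity}, which is a finite-depth version of the classical identity for the null form $Q_0$ of the wave equation; see for instance~\cite{KM}.

\paragraph{Scope}
No result of~\cite{DM} is used below. Apart from elementary Fourier analysis, we only quote the local existence theorem for semilinear evolution equations. The consistency and convergence theorems of~\cite{DM}, which compare~\eqref{RWW2} with the water waves system, are not revisited. The first is independent of the well-posedness theorem, and the second uses only its statement. Nor do we recover the side results of~\cite{DM} on rough data, or on large data satisfying the Rayleigh--Taylor condition.

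\subsection{Outline}

Section~\ref{S.main} contains the notation and the statement of the theorem. Section~\ref{S.technical} contains three elementary lemmas on Fourier multipliers. In Section~\ref{S.WP} we deduce the theorem from a short-time and a large-time estimate, which we then prove.

\section{Main result}\label{S.main}

We use the following notation.
\begin{itemize}
\item The Fourier transform is unitary, $\jap\xi=(1+|\xi|^2)^{1/2}$, $\Lambda=\jap D$, and $|f|_{H^s}=|\Lambda^sf|_{L^2}$. For pairs, $|(f_1,f_2)|_{H^s}^2=|f_1|_{H^s}^2+|f_2|_{H^s}^2$. The unknowns are real-valued.
\item The inner product of $L^2(\RR^d)$ is $(\cdot,\cdot)$. For an operator $\sP$ on $L^2(\RR^d)$, $\|\sP\|$ is its norm and $\sP^*$ its adjoint. A function is identified with the operator of multiplication by it.
\item The symbols of $G$, $\Omega=G^{1/2}$ and $\sJ$ are
\[ g(\xi)=|\xi|\tanh(\sqrt\mu\,|\xi|),\qquad \omega(\xi)=g(\xi)^{1/2},\qquad j(\xi)=J(\delta\xi). \]
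\item The space $\Hdot^{s+\frac12}(\RR^d)$ consists of the tempered distributions $\psi$ with $\nabla\psi\in H^{s-\frac12}$, and carries the semi-norm $|\nabla\psi|_{H^{s-1/2}}$. For such $\psi$ we write $\widehat\psi$ for the function $-\ii|\xi|^{-2}\xi\cdot\widehat{\nabla\psi}$. The Fourier transforms of $G\psi$ and $\Omega\psi$ are $g\widehat\psi$ and $\omega\widehat\psi$.
\item We set $|f|_{\cW^k}=|\jap\cdot^k\widehat f|_{L^1}$. Recall that $|f|_{L^\infty}\lesssim|f|_{\cW^0}$, that $\cW^1$ is an algebra, and that $|f|_{\cW^k}\lesssim|f|_{H^\sigma}$ if $\sigma>k+\frac d2$.
\item We write $a\lesssim b$ if $a\leq cb$ with $c$ depending only on $d$, $J$ and the regularity indices. In particular $c$ never depends on $\epsilon$, $\mu$, $\delta$ or the solution.
\end{itemize}

The class of rectifiers is that of~\cite[Definition~3.1]{DM}.

\begin{Definition}[Regular rectifiers]\label{D.J}
A real-valued and even function $J$ on $\RR^d$ defines \emph{regular rectifiers} if $\jap\cdot J$ and $\jap\cdot\nabla J$ belong to $L^\infty(\RR^d)$.
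\end{Definition}

\begin{Theorem}[Well-posedness]\label{T.main}
Let $d\geq1$, $s\geq s_0>\frac d2+2$ and $C>1$, and let $J$ define regular rectifiers. There is $T_0>0$ with the following property. Let $\mu\geq1$, $\epsilon>0$, $\delta>0$ and $(\zeta_0,\psi_0)\in H^s(\RR^d)\times\Hdot^{s+\frac12}(\RR^d)$ be such that
\[ 0<\epsilon M_0\leq\delta,\qquad\text{where}\quad M_0=|\zeta_0|_{H^{s_0}}+|G^{1/2}\psi_0|_{H^{s_0}}. \]
Then~\eqref{RWW2} has a unique solution $(\zeta,\psi)\in\cC\big([0,T_0/(\epsilon M_0)];H^s(\RR^d)\times\Hdot^{s+\frac12}(\RR^d)\big)$ with initial data $(\zeta_0,\psi_0)$, and on this time interval
\[ |\zeta(t)|_{H^s}^2+|G^{1/2}\psi(t)|_{H^s}^2\leq C\big(|\zeta_0|_{H^s}^2+|G^{1/2}\psi_0|_{H^s}^2\big). \]
\end{Theorem}

Theorem~3.2 of~\cite{DM} is the case where $d\in\{1,2\}$, $s_0=\lceil t_0\rceil+2$ for some $t_0>d/2$, and $s=N\geq t_0+2$ is an integer. It also assumes a bound $\epsilon M_0\leq M$, with $T_0$ depending on $M$. That assumption is not needed here.

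From now on $d$, $s$, $s_0$ and $J$ are fixed as in the theorem, and $\mu\geq1$ and $\delta>0$ are arbitrary.

\section{Technical ingredients}\label{S.technical}

We begin with the symbol of $G$. The last inequality of the following lemma is the cancellation mentioned in the introduction.

\begin{Lemma}\label{L.g}
For all $\xi\in\RR^d$,
\begin{equation}\label{eq.g}
|\xi|^2\jap\xi^{-1}\leq g(\xi)\leq\min\big(|\xi|,\sqrt\mu\,|\xi|^2\big),\qquad |\xi|\,|\nabla g(\xi)|\leq2g(\xi).
\end{equation}
The function $n(\xi,\eta)=g(\xi)g(\eta)-\xi\cdot\eta$ satisfies
\begin{equation}\label{eq.null}
|n(\xi,\eta)|\leq2|\xi||\eta|\qquad\text{and}\qquad |n(\xi,\eta)|\leq2\jap{\xi-\eta}^2.
\end{equation}
\end{Lemma}

\begin{proof}
Let $y=\sqrt\mu\,|\xi|\geq|\xi|$. Since $\sinh y\geq y$, we have $y/\jap y\leq\tanh y\leq\min(1,y)$ and $|\nabla g(\xi)|=\tanh y+y/\cosh^2y\leq2\tanh y$. This gives~\eqref{eq.g} and the first bound in~\eqref{eq.null}, and shows that $g$ is $2$-Lipschitz. Moreover $r(\xi)=|\xi|^2-g(\xi)^2=|\xi|^2/\cosh^2y$ lies in $[0,1]$. The second bound in~\eqref{eq.null} now follows from
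\begin{equation}\label{eq.null-identity}
2n(\xi,\eta)=|\xi-\eta|^2-\big(g(\xi)-g(\eta)\big)^2-r(\xi)-r(\eta),
\end{equation}
which is checked by expanding the squares.
\end{proof}

For $\gamma\geq0$, we write $p\in S^\gamma$ if $p$ is locally Lipschitz away from the origin and
\[ |p(\xi)|+|\xi|\,|\nabla p(\xi)|\lesssim\jap\xi^\gamma, \]
uniformly in all parameters. These classes increase with $\gamma$, and $S^\gamma S^{\gamma'}\subset S^{\gamma+\gamma'}$. By Definition~\ref{D.J} and~\eqref{eq.g},
\[ j\in S^0,\qquad \omega\in S^{1/2},\qquad g,\,\xi_1,\dots,\xi_d\in S^1,\qquad \jap\cdot^\gamma\in S^\gamma. \]
The smoothing effect of $\sJ$ is used only through the bound $|\xi|\,|j(\xi)|\lesssim\delta^{-1}$. Together with $|j|\lesssim1$, it gives
\begin{equation}\label{eq.smoothing}
\|\partial_i\sJ\|+\|G\sJ\|\lesssim\delta^{-1},\qquad \|\Omega\sJ\|\lesssim\delta^{-1/2}.
\end{equation}

\begin{Lemma}\label{L.increment}
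If $p\in S^\gamma$, then $|p(\xi+\eta)-p(\xi)|\lesssim\jap\eta\big(\jap\xi+\jap\eta\big)^{\gamma-1}$.
\end{Lemma}

\begin{proof}
If $|\xi|\geq2\jap\eta$, apply the mean value inequality in the ball of center $\xi$ and radius $|\xi|/2$, where $|\nabla p|\lesssim\jap\xi^{\gamma-1}$. Otherwise $\jap\xi\lesssim\jap\eta$, and both $|p(\xi+\eta)|$ and $|p(\xi)|$ are $\lesssim\jap\eta^\gamma$.
\end{proof}

We say that a bilinear expression in $(f,h)$ has \emph{symbol} $a(\xi,\eta)$ if its Fourier transform at $\theta$ is
\[ (2\pi)^{-d/2}\int_{\RR^d}a(\xi,\theta-\xi)\,\widehat f(\xi)\,\widehat h(\theta-\xi)\,\dd\xi. \]
If $|a(\xi,\eta)|\leq b(\xi)c(\eta)$, then by Young's inequality the $L^2$ norm of this expression is bounded by $|b\widehat f|_{L^2}|c\widehat h|_{L^1}$, and also by $|b\widehat f|_{L^1}|c\widehat h|_{L^2}$.

\begin{Lemma}\label{L.commutator}
If $p\in S^1$ and $h\in\cW^1$, then
\[ \big\|[p(D),h]\big\|+\big\|[\Omega,h]\,\Omega\big\|\lesssim|h|_{\cW^1}. \]
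\end{Lemma}

\begin{proof}
As bilinear expressions in $(f,h)$, $[p(D),h]f$ and $[\Omega,h]\Omega f$ have symbols $p(\xi+\eta)-p(\xi)$ and $(\omega(\xi+\eta)-\omega(\xi))\,\omega(\xi)$. By Lemma~\ref{L.increment}, with $\gamma=1$ and $\gamma=\frac12$ respectively, both are $\lesssim\jap\eta$ in modulus. Young's inequality concludes.
\end{proof}

\section{Well-posedness results and proof of Theorem~\ref{T.main}}\label{S.WP}

The pair $(\epsilon\zeta,\epsilon\psi)$ solves~\eqref{RWW2} with $\epsilon=1$, so we may assume that $\epsilon=1$. We take as unknown $U=(\zeta,u)$, with $u=\Omega\psi$, and we set
\[ V=\nabla\psi,\qquad B=G\psi,\qquad A=G\zeta. \]
These are functions of $U$, through $\widehat\psi=\widehat u/\omega$. By~\eqref{eq.g} we have $|\widehat B|\leq|\widehat V|\leq\jap\xi^{1/2}|\widehat u|$. Since $s_0>\frac d2+2$, it follows that
\begin{equation}\label{eq.coefficients}
|V|_{H^{\sigma-1/2}}\leq|u|_{H^\sigma}\quad(\sigma\in\RR),\qquad
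|\zeta|_{\cW^2}+|A|_{\cW^1}+|B|_{\cW^1}+|V|_{\cW^1}\lesssim|U|_{H^{s_0}}.
\end{equation}
The system becomes
\begin{equation}\label{eq.U}
\left\{\begin{array}{ll}
\partial_t\zeta=\Omega u-N_1(U),\qquad & N_1(U)=G\big((\sJ\zeta)B\big)+\nabla\cdot\big((\sJ\zeta)V\big),\\[1ex]
\partial_tu=-\Omega\zeta-N_2(U), & N_2(U)=\frac12\,\Omega\sJ\big(|V|^2-B^2\big).
\end{array}\right.
\end{equation}

The two formulations are equivalent. Indeed, for fixed $\mu$, \eqref{eq.g} shows that $|\Omega\psi|_{H^s}$ and $|\nabla\psi|_{H^{s-1/2}}$ are comparable. Hence a solution of~\eqref{RWW2} in the class of the theorem yields a solution $U$ of~\eqref{eq.U} which is continuous in $H^s$. Conversely, given such a solution with $U(0)=(\zeta_0,\Omega\psi_0)$, the second equation of~\eqref{RWW2} leaves the only choice
\[ \psi(t)=\psi_0-\int_0^t\Big(\zeta+\tfrac12\sJ\big(|V|^2-B^2\big)\Big)\dd t'. \]
The integrand is continuous in $H^{s-1/2}$, and applying $\Omega$ gives $\Omega\psi=u$, as required.

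The theorem is a consequence of the next two propositions. Their constants depend only on $d$, $s$, $s_0$ and $J$.

\begin{Proposition}[Short time]\label{P.short}
For every $U_0\in H^s(\RR^d)^2$, system~\eqref{eq.U} has a unique maximal solution $U\in\cC([0,T^\star);H^s(\RR^d)^2)$ with $U(0)=U_0$. If $T^\star<\infty$, then $|U(t)|_{H^s}\to\infty$ as $t\nearrow T^\star$. Moreover, there is $C_1>0$ such that if $m>0$, $T<T^\star$ and
\begin{equation}\label{eq.bootstrap}
|U(t)|_{H^{s_0}}\leq2m\qquad\text{for all }t\in[0,T],
\end{equation}
then for $\sigma\in\{s_0,s\}$ and $t\in[0,T]$,
\[ |U(t)|_{H^\sigma}^2\leq\exp\big(C_1(1+\delta^{-1})\,m\,t\big)\,|U_0|_{H^\sigma}^2. \]
\end{Proposition}

\begin{Proposition}[Large time]\label{P.large}
There are $\lambda_0\in(0,1]$ and $C_2>0$ such that if the solution above satisfies~\eqref{eq.bootstrap}, and if
\[ \lambda:=m+\frac{m^2}\delta\leq\lambda_0, \]
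then for $\sigma\in\{s_0,s\}$ and $t\in[0,T]$,
\[ |U(t)|_{H^\sigma}^2\leq\exp\big(C_2(\sqrt\lambda+\lambda t)\big)\,|U_0|_{H^\sigma}^2. \]
\end{Proposition}

\begin{proof}[Proof of Theorem~\ref{T.main}]
We may assume that $C\leq2$. Let $m=\epsilon M_0$. After the rescaling we have $|U_0|_{H^{s_0}}\leq m\leq\delta$, and in particular $\lambda\leq2m$. Choose $m_0\in(0,\lambda_0/2]$, and then $T_0>0$, such that
\[ C_2\sqrt{2m_0}\leq\tfrac12\ln C,\qquad T_0\max\big(2C_2,\,C_1(1+m_0^{-1})\big)\leq\tfrac12\ln C. \]
Suppose that $T<T^\star$, that $T\leq T_0/m$, and that~\eqref{eq.bootstrap} holds. If $m\leq m_0$ we apply Proposition~\ref{P.large}. If $m>m_0$, then $\delta>m_0$ and we apply Proposition~\ref{P.short}. In both cases
\begin{equation}\label{eq.conclusion}
|U(t)|_{H^\sigma}^2\leq C\,|U_0|_{H^\sigma}^2\qquad\text{for }\sigma\in\{s_0,s\}\text{ and }t\in[0,T].
\end{equation}
With $\sigma=s_0$, this improves the bound $2m$ in~\eqref{eq.bootstrap} to $\sqrt2\,m$. By continuity, \eqref{eq.bootstrap} and~\eqref{eq.conclusion} therefore hold for every $T<T^\star$ with $T\leq T_0/m$. With $\sigma=s$, \eqref{eq.conclusion} rules out blow-up, so $T^\star>T_0/m$, and it gives the stated estimate.
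\end{proof}

\begin{Remark}
If $\lambda$ is small enough in terms of $C$, the same argument gives~\eqref{eq.conclusion} up to a time of order $1/\lambda$, without assuming that $\delta\geq m$. This is the time scale $\min(1/\epsilon,\delta/\epsilon^2)$ of~\cite[Proposition~6.2]{DM}.
\end{Remark}

\subsection{Quasilinearization}

Both propositions rely on the following description of the nonlinear terms. We introduce the operators
\[ \sT=V\cdot\nabla\sJ,\qquad \sS=B\,G\sJ, \]
in which the Fourier multiplier acts first. By~\eqref{eq.smoothing} and~\eqref{eq.coefficients},
\begin{equation}\label{eq.TS}
\|\sT\|+\|\sS\|\lesssim\delta^{-1}|U|_{H^{s_0}}.
\end{equation}

\begin{Lemma}\label{L.quasi}
Let $U\in H^s(\RR^d)^2$, $\sigma\in\{s_0,s\}$ and $(Z,Y)=\Lambda^\sigma U$. Then
\[ \Lambda^\sigma N_1(U)=(\sT+\sS)Z+R_1,\qquad \Lambda^\sigma N_2(U)=(\sT-\sS)Y+R_2, \]
with $|R_1|_{L^2}+|R_2|_{L^2}\lesssim|U|_{H^{s_0}}|U|_{H^\sigma}$.
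\end{Lemma}

\begin{proof}
As a bilinear expression in $(\sJ\zeta,\psi)$, $R_1$ has symbol
\[ a_1(\xi,\eta)=\jap{\xi+\eta}^\sigma n(\xi+\eta,\eta)-\jap\xi^\sigma n(\xi,\eta). \]
The function $|\eta|^{-1}\jap\cdot^\sigma n(\cdot,\eta)$ belongs to $S^{\sigma+1}$, uniformly in $\eta\neq0$. Hence, if $|\eta|\leq\jap\xi$, Lemma~\ref{L.increment} gives $|a_1|\lesssim\jap\xi^\sigma\jap\eta|\eta|$. If $|\eta|>\jap\xi$, we apply the second bound of~\eqref{eq.null} to the first term and the first bound to the second term. Since $\sigma\geq1$, we get
\[ |a_1|\lesssim|\eta|^\sigma\jap\xi^2+\jap\xi^{\sigma+1}|\eta|\lesssim\jap\xi^2|\eta|^\sigma. \]
As $|\eta|\,|\widehat\psi(\eta)|=|\widehat V(\eta)|$ and $|j|\lesssim1$, Young's inequality yields
\[ |R_1|_{L^2}\lesssim|\zeta|_{H^\sigma}|V|_{\cW^1}+|\zeta|_{\cW^2}|V|_{H^{\sigma-1}}. \]

Next, let $p=\jap\cdot^\sigma\omega j\in S^{\sigma+1/2}$, so that $\Lambda^\sigma N_2=\frac12p(D)(|V|^2-B^2)$ and $\sJ Y=p(D)\psi$. As bilinear expressions in $(\psi,\psi)$, $|V|^2-B^2$ has symbol $-n(\xi,-\eta)$ and $(\sT-\sS)Y$ has symbol $-n(\xi,-\eta)p(\xi)$. Symmetrizing the latter in $(\xi,\eta)$, we find that $R_2$ has the symmetric symbol
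\[ a_2(\xi,\eta)=-\tfrac12\,n(\xi,-\eta)\big(p(\xi+\eta)-p(\xi)-p(\eta)\big). \]
By symmetry it suffices to consider $|\eta|\leq|\xi|$. There, both $|p(\xi+\eta)-p(\xi)|$ and $|p(\eta)|$ are $\lesssim\jap\xi^{\sigma-1/2}\jap\eta$, the former by Lemma~\ref{L.increment}. Hence $|a_2|\lesssim\jap\xi^{\sigma-1/2}|\xi|\,\jap\eta|\eta|$, and Young's inequality yields
\[ |R_2|_{L^2}\lesssim|V|_{H^{\sigma-1/2}}|V|_{\cW^1}. \]
We conclude by~\eqref{eq.coefficients}.
\end{proof}

\subsection{Short-time well-posedness; proof of Proposition~\ref{P.short}}

Let $N=(N_1,N_2)$. By Lemma~\ref{L.quasi} and~\eqref{eq.TS},
\begin{equation}\label{eq.tame}
|N(U)|_{H^\sigma}\lesssim(1+\delta^{-1})\,|U|_{H^{s_0}}|U|_{H^\sigma},\qquad\sigma\in\{s_0,s\}.
\end{equation}
Thus $N$ is a bounded quadratic map on $H^s(\RR^d)^2$. By polarization the associated symmetric bilinear map is bounded, so $N$ is Lipschitz on bounded sets. The linear part of~\eqref{eq.U} generates the group $E(t)$ which acts on $\zeta+\ii u$ as $e^{-\ii t\Omega}$. This group is strongly continuous and isometric on every $H^\sigma(\RR^d)^2$, and~\eqref{eq.U} is equivalent to
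\begin{equation}\label{eq.Duhamel}
U(t)=E(t)U_0-\int_0^tE(t-t')N(U(t'))\,\dd t'.
\end{equation}
For any strongly continuous semigroup $E$ on a Banach space and any map $N$ which is Lipschitz on bounded sets, \eqref{eq.Duhamel} has a unique maximal continuous solution, whose norm tends to infinity at the maximal time if that time is finite~\cite[Chapter~6, Theorem~1.4]{Pazy}. This proves the first part of the proposition. The estimate follows from~\eqref{eq.Duhamel}, \eqref{eq.tame}, \eqref{eq.bootstrap} and Gr\"onwall's lemma.\qed

\subsection{Large-time well-posedness; proof of Proposition~\ref{P.large}}

We assume~\eqref{eq.bootstrap} and $\lambda\leq1$, so that $m\leq1$ and $m\leq\sqrt\delta$. The two corrections in~\eqref{eq.energy} involve the operators
\[ \sK=B\,\Omega\sJ,\qquad \sL=A\,\sJ. \]
By~\eqref{eq.coefficients}, the coefficients $A$, $B$ and $V$ have size $\lesssim m$ in $\cW^1$. By~\eqref{eq.smoothing},
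\begin{equation}\label{eq.sizes}
\|\sT\|+\|\sS\|\lesssim\frac m\delta,\qquad \|\sK\|\lesssim\frac m{\sqrt\delta}\leq\sqrt\lambda,\qquad \|\sL\|\lesssim m\leq\sqrt\lambda.
\end{equation}
System~\eqref{eq.U} shows that $U$ is $\cC^1$ in time with values in $H^{s-1/2}$. Hence $A$ and $B$ are $\cC^1$ with values in $\cW^0$, and $\sK$ and $\sL$ are $\cC^1$ for the operator norm.

For operators, we write $\sP\simeq\sQ$ if $\|\sP-\sQ\|\lesssim\lambda$.

\begin{Lemma}\label{L.algebra}
The following relations hold on $[0,T]$:
\begin{enumerate}
\item[(a)] $\sT+\sT^*\simeq0$ and $\sS^*\simeq\sS$;
\item[(b)] $\sK(\sT+\sS)+(\sT-\sS)^*\sK\simeq0$;
\item[(c)] $\sK\Omega=\sS\simeq\Omega\sK$ and $\Omega\sL\simeq\sL\Omega\simeq(\sL\Omega)^*$;
\item[(d)] $\partial_t\sK\simeq-\sL\Omega$ and $\partial_t\sL\simeq0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By Lemma~\ref{L.commutator}, each of the operators
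\begin{gather*}
\sT+\sT^*=-\sum_{i=1}^d[\partial_i\sJ,V_i],\qquad \sS^*-\sS=[G\sJ,B],\qquad \Omega\sK-\sS=[\Omega,B]\,\Omega\,\sJ,\\
\Omega\sL-\sL\Omega=[\Omega,A]\,\sJ,\qquad (\sL\Omega)^*-\sL\Omega=[\Omega\sJ,A]
\end{gather*}
has norm $\lesssim m\leq\lambda$. This proves (a) and (c).

Since $\|\sK\|\lesssim1$, (a) shows that the left-hand side of (b) is $\simeq[\sK,\sT+\sS]$. The operator $\sT+\sS$ is a sum of $d+1$ terms $h\,p(D)$, with $|h|_{\cW^1}\lesssim m$, $p\in S^1$ and $\|p(D)\|\lesssim\delta^{-1}$. For each of them,
\[ [\sK,h\,p(D)]=B\,[\Omega\sJ,h]\,p(D)-h\,[p(D),B]\,\Omega\sJ. \]
By Lemma~\ref{L.commutator} and~\eqref{eq.smoothing}, this has norm $\lesssim m^2\delta^{-1}+m^2\delta^{-1/2}\leq\lambda$, which proves (b).

Finally, \eqref{eq.U} gives
\[ \partial_tB+A=-\tfrac12G\sJ\big(|V|^2-B^2\big),\qquad \partial_tA=G\big(B-N_1(U)\big). \]
As $\cW^1$ is an algebra, $|\partial_tB+A|_{\cW^0}\lesssim m^2$. Hence $\partial_t\sK+\sL\Omega=(\partial_tB+A)\,\Omega\sJ$ has norm $\lesssim m^2\delta^{-1/2}\leq\lambda$. By~\eqref{eq.tame},
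\[ \|\partial_t\sL\|\lesssim|\partial_tA|_{\cW^0}\lesssim|B|_{\cW^1}+|N_1(U)|_{H^{s_0}}\lesssim m+(1+\delta^{-1})m^2\lesssim\lambda. \]
This proves (d).
\end{proof}

Fix $\sigma\in\{s_0,s\}$ and let $(Z,Y)=\Lambda^\sigma U$. By Lemma~\ref{L.quasi},
\begin{equation}\label{eq.ZY}
\partial_tZ=\Omega Y-(\sT+\sS)Z-R_1,\qquad \partial_tY=-\Omega Z-(\sT-\sS)Y-R_2,
\end{equation}
with $|(R_1,R_2)|_{L^2}\lesssim m\,|U|_{H^\sigma}$. The energy~\eqref{eq.energy} reads
\[ \cE=|Z|_{L^2}^2+|Y|_{L^2}^2-2(\sK Z,Y)-(\sL Z,Z). \]
By~\eqref{eq.sizes} there is a constant $C_3$ such that
\begin{equation}\label{eq.equivalence}
\big|\cE-|U|_{H^\sigma}^2\big|\leq C_3\sqrt\lambda\,|U|_{H^\sigma}^2.
\end{equation}

\paragraph{The energy estimate}
We first differentiate $\cE$ along a solution of the linear system~\eqref{eq.ZY} which is $\cC^1$ in time with values in $H^1$, for arbitrary source terms $R_1,R_2$. Between numbers, $\simeq$ denotes equality up to an error
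\[ \lesssim\lambda\,|(Z,Y)|_{L^2}^2+|(R_1,R_2)|_{L^2}\,|(Z,Y)|_{L^2}. \]
Since $\|\sK\|+\|\sL\|\lesssim1$, all terms containing $R_1$ or $R_2$ are $\simeq0$. By the symmetry of $\Omega$ and Lemma~\ref{L.algebra}(a),
\begin{equation}\label{eq.I1}
\frac12\frac{\dd}{\dd t}\big(|Z|_{L^2}^2+|Y|_{L^2}^2\big)\simeq(\sS Y,Y)-(\sS Z,Z).
\end{equation}
By (b), (c) and (d),
\begin{equation}\label{eq.I2}
\begin{aligned}
\frac{\dd}{\dd t}(\sK Z,Y)&\simeq(\sK\Omega Y,Y)-(\Omega\sK Z,Z)+\big((\partial_t\sK)Z,Y\big)\\
&\qquad-\Big(\big(\sK(\sT+\sS)+(\sT-\sS)^*\sK\big)Z,Y\Big)\\
&\simeq(\sS Y,Y)-(\sS Z,Z)-(\sL\Omega Z,Y).
\end{aligned}
\end{equation}
By (c), (d) and the bound $\|\sL\|\,\|\sT+\sS\|\lesssim m^2/\delta\leq\lambda$,
\begin{equation}\label{eq.I3}
\begin{aligned}
\frac{\dd}{\dd t}(\sL Z,Z)&\simeq(\sL\Omega Y,Z)+(\Omega\sL Z,Y)+\big((\partial_t\sL)Z,Z\big)-\big((\sL+\sL^*)Z,(\sT+\sS)Z\big)\\
&\simeq2(\sL\Omega Z,Y).
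\end{aligned}
\end{equation}
Multiply~\eqref{eq.I1}, \eqref{eq.I2} and~\eqref{eq.I3} by $2$, $-2$ and $-1$ respectively, and add. The right-hand sides cancel, so that
\begin{equation}\label{eq.dE}
\frac{\dd\cE}{\dd t}\simeq0.
\end{equation}

\paragraph{Completion of the proof}
The pair $(Z,Y)=\Lambda^\sigma U$ is in general only continuous in $L^2$. Let $\Pi_\nu$ be the projection onto the frequencies $|\xi|\leq\nu$. Then $\Pi_\nu(Z,Y)$ is $\cC^1$ with values in $H^1$, and it solves~\eqref{eq.ZY}, with the same operators, for the source terms
\[ \Pi_\nu R_1+[\Pi_\nu,\sT+\sS]Z\qquad\text{and}\qquad\Pi_\nu R_2+[\Pi_\nu,\sT-\sS]Y. \]
Since $\sT$ and $\sS$ are bounded, these converge in $L^2$ to $R_1$ and $R_2$ as $\nu\to\infty$, for each $t$ and boundedly on $[0,T]$. We integrate~\eqref{eq.dE} for $\Pi_\nu(Z,Y)$ and let $\nu\to\infty$. As $m\leq\lambda$, we obtain a constant $C_4$ such that
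\[ \cE(t)\leq\cE(0)+C_4\lambda\int_0^t|U(t')|_{H^\sigma}^2\,\dd t'. \]
Choose $\lambda_0\in(0,1]$ with $C_3\sqrt{\lambda_0}\leq\frac12$, and recall that $\frac{1+x}{1-x}\leq e^{3x}$ for $x\in[0,\frac12]$. For $\lambda\leq\lambda_0$, \eqref{eq.equivalence} then gives
\[ |U(t)|_{H^\sigma}^2\leq e^{3C_3\sqrt\lambda}\,|U_0|_{H^\sigma}^2+2C_4\lambda\int_0^t|U(t')|_{H^\sigma}^2\,\dd t'. \]
Gr\"onwall's lemma proves Proposition~\ref{P.large}, with $C_2=\max(3C_3,2C_4)$.\qed

\end{document}
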